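\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The optimal dimension of singular sets]
{The optimal dimension of singular sets in the $\sigma_k$-Yamabe problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Conformal geometry; Fully nonlinear equation; Singular set; Hausdorff dimension}
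\subjclass[2020]{Primary 53C18, 35J60; Secondary 28A78, 30F40.}

\begin{abstract}
In this paper, we determine how large the singular set of a complete conformal metric on a domain of $\Sp^n$ can be when its Schouten tensor lies in $\overline\Gamma_k$, $2\le k<n/2$. Every Hausdorff dimension below $(n-2k)/2$ occurs for a metric of constant positive $\sigma_k$-curvature. Thus the bound of Chang--Hang--Yang and Gonz\'alez is optimal, and the smaller threshold suggested by the products $\mathbb H^{p+1}\times\Sp^{n-p-1}$ fails for general sets. Moreover, the singular set always has zero $(n-2k)/2$-dimensional measure, no essentially larger gauge has this property, and the product threshold is exactly the threshold for rectifiable subsets.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\Sp^n,g_0)$ be the unit sphere and let $g$ be a smooth metric conformal to $g_0$ on a domain $\Sp^n\setminus\Lambda$. We write
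\[
A_g=\frac1{n-2}\Big(Ric_g-\frac{R_g}{2(n-1)}g\Big),\qquad S_g=2g^{-1}A_g,
\]
so that $S_{g_0}=I$. With $\sigma_k$ standing for the $k$-th elementary symmetric function of the eigenvalues, the normalized $\sigma_k$-curvature of $g$ is
\[
K_g=\binom nk^{-1}\sigma_k(S_g).
\]

\begin{definition}
Let $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. The metric $g$ is \textbf{$k$-admissible} if $S_g\in\Gamma_k$ everywhere, and \textbf{weakly $k$-admissible} if $S_g\in\overline\Gamma_k$ everywhere.
\end{definition}

The singular $\sigma_k$-Yamabe problem asks for which compact sets $\Lambda$ one can solve
\begin{equation}\label{pro}
K_g=1,\quad S_g\in\Gamma_k,\quad g\ \text{complete on}\ \Sp^n\setminus\Lambda .
\end{equation}
Our subject is the largest possible size of $\Lambda$. Throughout,
\[
2\le k<\frac n2,\qquad \beta=\frac{n-2k}2 .
\]

For the scalar curvature the answer is classical. Schoen and Yau \cite{SY88} proved that $\dim_{\cH}\Lambda\le(n-2)/2$. Mazzeo and Pacard \cite{MP96} solved the problem for submanifolds of every positive dimension in this range. Nayatani \cite{Na97} showed that for convex cocompact Kleinian groups the dimension of the limit set alone decides whether the quotient has a conformal metric of positive scalar curvature.

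For $k=2$, Chang, Hang and Yang \cite{CHY04} lowered the bound to $(n-4)/2$ under additional curvature assumptions. Gonz\'alez \cite{Go05} then proved
\begin{equation}\label{gon}
\dim_{\cH}\Lambda\le\beta
\end{equation}
for complete weakly $k$-admissible metrics with $R_g\ge c>0$. The standard examples do not reach this value. The complement of a round $\Sp^p$ is conformal to $\mathbb H^{p+1}\times\Sp^{n-p-1}$, whose $\sigma_k$-curvature is a polynomial in $p$. This product is $k$-admissible exactly when $p$ is less than the smallest zero $P_k$ of the polynomial, and $P_k<\beta$ (see Lemma \ref{model}). For instance,
\[
P_2=\frac{n-\sqrt n-2}2 .
\]
Several results point to $P_k$ as the true threshold. Guan, Lin and Wang \cite{GLW05} obtained vanishing theorems for Betti numbers that are governed by the same products. In \cite{EG}, Espinal and Gonz\'alez constructed solutions for $k=2$ that are singular along submanifolds of positive dimension less than $P_2$. Recently Li, Liu and Ma \cite{LLM26} showed that the model threshold bounds the dimension of smooth singular sets in \eqref{pro}. To our knowledge it has remained open, for every $2\le k<n/2$, whether \eqref{gon} is optimal or can be improved to $P_k$.

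We show that it is optimal.

\begin{theorem}\label{main}
Let $2\le k<n/2$.

\textbf{Case(A)} For every $d\in(0,\beta)$ there is a Cantor set $\Lambda\subset\Sp^n$ with $\dim_{\cH}\Lambda=d$ for which \eqref{pro} has a solution. The set $\Lambda$ is the limit set of a Schottky group, and the solution descends to the closed quotient manifold.

\textbf{Case(B)} Let $h$ be a gauge function with $h(r)/r^\beta\to\infty$ as $r\to0$. There are a Cantor set $\Lambda$ with $\cH^h(\Lambda)=\infty$ and a complete $k$-admissible metric on $\Sp^n\setminus\Lambda$ with $\frac12\le K_g\le1$.
\end{theorem}

In the opposite direction we establish the following estimates. They need neither an equation nor any further bound on the curvature.

\begin{theorem}\label{upper}
Let $2\le k<n/2$, and let $g$ be a complete weakly $k$-admissible metric on $\Sp^n\setminus\Lambda$.

\textbf{Case(A)} We have $\cH^{\beta}(\Lambda)=0$.

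\textbf{Case(B)} If $p>P_k$ is an integer, then $\cH^p(\Lambda\cap\Sigma)=0$ for every countably $p$-rectifiable set $\Sigma$.
\end{theorem}

\begin{remark}
Taking $h(r)=r^\beta\log(1/r)$ for small $r$, we see that the Hausdorff dimensions of singular sets of complete $k$-admissible metrics fill exactly the interval $[0,\beta]$. By the product examples, Case(B) of Theorem \ref{upper} is also optimal. For $n=11$ and $k=2$, say, \eqref{pro} is solvable for Cantor sets of every dimension in $(0,7/2)$, but for no set containing a $3$-dimensional submanifold. Case(A) of Theorem \ref{upper} is false for $k=1$, as $\mathbb H^{n/2}\times\Sp^{n/2}$ shows.
\end{remark}

The neck equation in our construction can be written in the form that Chen, Guo and He \cite{CGH19}, following Krylov \cite{Kr95} and Guan--Zhang \cite{GZ21}, used for mixed curvature equations. They write $\sigma_k(V)+\alpha\sigma_{k-1}(V)=f$ as
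\begin{equation}\label{kry}
\frac{\sigma_k(V)}{\sigma_{k-1}(V)}-\frac{f}{\sigma_{k-1}(V)}=-\alpha
\end{equation}
and work in the larger cone $\Gamma_{k-1}$, where $\alpha$ may have either sign. We take for $V$ the tangential part of $S_g$ on a neck, and for $\alpha$ the normal eigenvalue, which becomes very negative. Admissible connected sums go back to \cite{GLW05}, and the radial solutions to \cite{V00,CHY05}. The new point is quantitative. By lowering $f$ in \eqref{kry} by a fixed factor, we attach a neck of radius $r$ while changing the round metric only on a cap of volume $O(r^{n-2k})$. So there is room for about $r^{-(n-2k)}$ necks. The inversion in each neck contracts by about $r^2$, and the dimension $\beta$ results.

The proof of Theorem \ref{upper} uses the divergence identity behind \cite{CHY04,Go05}, taken at its endpoint exponent. For $k\ge2$ a term which controls the whole Schouten tensor survives there, and it forces a definite loss at every neck.

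One endpoint question is not decided here.

\begin{problem}
Is \eqref{pro}, with exactly constant curvature, solvable for some $\Lambda$ of dimension equal to $\beta$?
\end{problem}

Sect. 2 collects the algebra and states the lemmas. The neck is built in Sect. 3, and the estimates for general metrics are proved in Sect. 4. Theorems \ref{main} and \ref{upper} are deduced in Sect. 5 and Sect. 6.

\section{Preliminaries}

We use the following standard facts. The set $\Gamma_k$ of symmetric matrices is a convex $O(n)$-invariant cone and a connected component of $\{\sigma_k>0\}$. Its closure is $\{\sigma_1\ge0,\dots,\sigma_k\ge0\}$ and contains all nonnegative matrices. The Newton tensors $T_0=I$, $T_{j+1}=\sigma_{j+1}I-T_jS$ of a symmetric matrix $S$ satisfy
\[
\tr T_j=(n-j)\sigma_j,\qquad \tr(T_jS)=(j+1)\sigma_{j+1},
\]
and $T_j\ge0$ on $\overline\Gamma_k$ for $j<k$. For a locally conformally flat metric, $T_j(S_g)$ is divergence free \cite{V00}. Finally, since $k\ge2$,
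\begin{equation}\label{norm}
|S|^2=\sigma_1^2-2\sigma_2\le\sigma_1^2\qquad\text{on }\overline\Gamma_k .
\end{equation}

\begin{lemma}\label{model}
The matrix $\diag(-I_{p+1},I_{n-p-1})$ lies in $\Gamma_k$ if and only if $p<P_k$, and in $\overline\Gamma_k$ if and only if $p\le P_k$. Moreover $0<P_k<\beta$.
\end{lemma}

\begin{proof}
For this matrix $\sum_j\sigma_js^j=(1-s)^{p+1}(1+s)^{n-p-1}$. Hence $D_j=j!\,\sigma_j$ satisfies the Krawtchouk recurrence
\[
D_{j+1}=(n-2p-2)D_j-j(n-j+1)D_{j-1}.
\]
So $D_1,\dots,D_k$ are the leading principal minors of $(n-2p-2)I-J$, where $J$ is the symmetric tridiagonal $k\times k$ matrix with zero diagonal and off-diagonal entries $\sqrt{j(n-j+1)}$, $1\le j<k$. If $\lambda(n)$ is the largest eigenvalue of $J$, then $P_k=(n-2-\lambda(n))/2$. When $D_1,\dots,D_k\ge0$, the recurrence forces $D_1,\dots,D_{k-1}>0$. Both equivalences now follow from Sylvester's criterion.

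For $p=0$ we have $\sigma_j=\binom nj\frac{n-2j}n$. This gives $P_k>0$, and it also gives $\lambda(2k)=2k-2$. By the Perron--Frobenius theorem $\lambda(n)$ is strictly increasing in $n$, so $P_k<\beta$ for $n>2k$.
\end{proof}

The next statement is the form in which we use \eqref{kry}.

\begin{proposition}\label{split}
Let $V\in\Gamma_{k-1}$ be an $(n-1)\times(n-1)$ matrix, $f>0$ and $\alpha\in\R$. If \eqref{kry} holds, then $S=\diag(\alpha,V)$ lies in $\Gamma_k$ and $\sigma_k(S)=f$.
\end{proposition}

\begin{proof}
We have $\sigma_j(\diag(a,V))=\sigma_j(V)+a\sigma_{j-1}(V)$. Thus $\diag(a,V)\in\Gamma_k$ for large $a$, and its $\sigma_k$ is at least $f$ for all $a\ge\alpha$, with equality at $a=\alpha$. The whole ray therefore lies in the component $\Gamma_k$.
\end{proof}

\textbf{Necks.} For $p\in\Sp^n$ let $t=t_p=\log\cot(\frac12d_{g_0}(\cdot,p))$, so that $g_0=\cosh^{-2}t\,(dt^2+g_{\Sp^{n-1}})$. Let $D(p,L)=\{t_p>L\}$, an open cap centered at $p$. The inversion $\iota_{p,L}$ in its boundary is the map $t\mapsto2L-t$. The following lemma is proved in Sect. 3.

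\begin{lemma}\label{neck}
There are constants $C_0,L_0$, depending on $n,k$, with the following property. For each $L\ge L_0$ there is a $k$-admissible metric
\[
g_{p,L}=W_L(t_p)^{-2}(dt_p^2+g_{\Sp^{n-1}})
\]
with $\frac12\le K_{g_{p,L}}\le1$, which is invariant under $\iota_{p,L}$ and equals $g_0$ outside
\[
D^*(p,L):=D\Big(p,\frac{2\beta}nL-C_0\Big).
\]
\end{lemma}

\textbf{General metrics.} On $\R^n$ we write $g=w^{-2}|dx|^2$. Then
\begin{equation}\label{S}
S=S_g=2w\nabla^2w-\rho I,\qquad \rho=|\nabla w|^2 .
\end{equation}
For $c>0$ this gives
\begin{equation}\label{power}
\nabla^2(w^{-c})=-\frac c2w^{-c-2}\big(S+\rho I-2(c+1)\nabla w\otimes\nabla w\big).
\end{equation}
Let $\cW$ be the class of continuous functions $w\ge0$ on $\R^n$, $w\not\equiv0$, which are smooth with $S\in\overline\Gamma_k$ on $\{w>0\}$. For $w\in\cW$ put
\[
M(x,r)=\max_{\overline B(x,r)}w,\qquad F(x,r)=\Big(\frac{r^2}{M(x,r)}\Big)^\beta,
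\]
\[
r_j=2^{-j},\qquad a_j(x)=\frac{r_j}{M(x,r_j)},
\]
and define a measure on $\{w>0\}$ by
\[
d\nu=\sigma_1(S)\,\rho^{k-1}w^{\beta-n}\,dx .
\]
The rescaling
\begin{equation}\label{scale}
w\longmapsto w(x+r\,\cdot)/M(x,r)
\end{equation}
preserves $\cW$ and divides $\nu$ by $F(x,r)$.

The remaining lemmas are proved in Sect. 4.1--4.6. Unless stated otherwise, constants depend only on $n$ and $k$.

\begin{lemma}\label{basic}
Let $w\in\cW$. Then $w$ is subharmonic, $\cH^{n-1}(\{w=0\})=0$, and the following hold.

(1) $\int_{B(x,r)}w^{-\frac{n-2}2}\le Cr^nM(x,r)^{-\frac{n-2}2}$.

(2) $r^2/M(x,r)$ is nondecreasing in $r$.

(3) If $M(x,r/2)\le\frac9{16}M(x,r)$ and $|y-x|\le8r$, then $M(y,r)\le(1-c)M(y,32r)$ for a constant $c>0$.
\end{lemma}

\begin{lemma}\label{complete}
Let $g$ be as in Theorem \ref{upper}. Project stereographically from a point of $\Sp^n\setminus\Lambda$, write $g=w^{-2}|dx|^2$, and set $w=0$ on $\Lambda$. Then $w\in\cW$, and
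\begin{equation}\label{div}
\sum_{j\ge0}a_j(x)=\infty\qquad\text{for every }x\in\Lambda .
\end{equation}
\end{lemma}

\begin{lemma}\label{above}
If $w\in\cW$, then $\nu(B(x,r))\le CF(x,r)$ for all $x$ and $r$.
\end{lemma}

A reverse inequality holds at certain radii.

\begin{definition}
The radius $r$ is \textbf{active} at $x$ if $M(x,r/2)\le\frac9{16}M(x,r)$. It is \textbf{critical} at $x$ if it is active at $x$ and at least one of the following holds:

(a) $M(x,r)>\frac7{15}M(x,2r)$;

(b) $r$ is active at some $x'$ with $3r\le|x-x'|\le6r$.
\end{definition}

\begin{lemma}\label{below}
If $w\in\cW$ and $r$ is critical at $x$, then
\[
F(x,r)\le C\int_{B(x,8r)}\Big(\frac w{M(x,r)}\Big)^{\frac{n-1}2}d\nu .
\]
\end{lemma}

Take the nested half-open dyadic cubes of $\R^n$, scaled so that a cube of generation $j\ge1$ has diameter $r_j$. For such a cube let $F(Q)=\sup_{x\in Q}F(x,r_j)$. We call $Q$ critical if $r_j$ is critical at some point of $Q\cap\{w=0\}$.

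\begin{lemma}\label{pack}
If $w\in\cW$, then for every dyadic cube $Q_0$,
\[
\sum_{Q\subset Q_0,\ Q\ \mathrm{critical}}F(Q)\le CF(Q_0).
\]
\end{lemma}

\begin{lemma}\label{graph}
Let $p$ be an integer with $P_k<p<\beta$. There is $\epsilon>0$ such that, if $w\in\cW$ and $\Sigma$ is the graph of an $\epsilon$-Lipschitz map $\R^p\to\R^{n-p}$, then $\sum_{j\ge0}a_j(x)<\infty$ for $\cH^p$-almost every $x\in\Sigma$.
\end{lemma}

\section{Neck estimates}

\subsection{Proof of Lemma \ref{neck}}
For $g=W(t)^{-2}(dt^2+g_{\Sp^{n-1}})$ we have $S_g=\diag(\alpha,\tau I_{n-1})$, where
\[
\alpha=2WW''-W'^2-W^2,\qquad \tau=W^2-W'^2 .
\]
We prescribe $\tau$ as a smooth positive function of $W$ with $\tau(1)=1$. That is, we solve
\begin{equation}\label{ode}
W''=W-\frac12\frac{d\tau}{dW}(W),\qquad W(0)=1,\quad W'(0)=0 .
\end{equation}
Then $W'^2=W^2-\tau(W)$ and $\alpha=\tau-W\,d\tau/dW$. For $V=\tau I_{n-1}$ and $f=\binom nkK$, equation \eqref{kry} reads
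\[
\frac{n-k}k\tau-\frac nk\frac K{\tau^{k-1}}=W\frac{d\tau}{dW}-\tau .
\]
This is the linear equation
\begin{equation}\label{lin}
W\frac{d}{dW}\tau^k=n(\tau^k-K).
\end{equation}

Fix a smooth $K_0:(0,\infty)\to[\frac12,1]$ which equals $1$ on $(0,1]$ and $\frac12$ on $[2,\infty)$. Set
\[
y(s)=1+ns^n\int_0^s\big(1-K_0(\varsigma)\big)\varsigma^{-n-1}\,d\varsigma .
\]
Then $sy'=n(y-K_0)$ and $y\ge1$. Moreover $y=1$ on $(0,1]$, and $y=\frac12+\kappa s^n$ on $[2,\infty)$ with a constant $\kappa>0$. For a large parameter $A$ put
\[
\tau(W)=y(W/A)^{1/k},\qquad K=K_0(W/A).
\]
Now \eqref{lin} holds. By Proposition \ref{split}, the solution of \eqref{ode} gives a $k$-admissible metric with $K_g=K\in[\frac12,1]$.

We follow $W$ to its first maximum. As long as $W\le A$ we have $W=\cosh t$. On $A\le W\le2A$ we have $\tau/W^2\le CA^{-2}$. Hence $W$ reaches $2A$ at time $\log A+O(1)$. For $W\ge2A$,
\[
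\psi(W):=\Big(\frac\tau{W^2}\Big)^k=\frac12W^{-2k}+\kappa A^{-n}W^{2\beta}.
\]
Let $W_*$ be the first root of $\psi=1$ beyond $2A$. Then
\[
\log W_*=\frac n{2\beta}\log A+O(1).
\]
Put $\xi=W/W_*$. For $2A\le W\le W_*$ and $A$ large,
\[
1-\psi=\Big(1-\frac12W_*^{-2k}\Big)(1-\xi^{2\beta})-\frac12W^{-2k}(1-\xi^{2k})\ge\frac12(1-\xi^{2\beta}).
\]
In particular the root $W_*$ is simple. Since $1-\psi^{1/k}\ge(1-\psi)/k$,
\[
0\le\int_{2A}^{W_*}\Big(\frac1{\sqrt{1-\psi^{1/k}}}-1\Big)\frac{dW}W
\le C\int_{2A}^{W_*}\frac{W^{-2}+\xi^{2\beta/k}}{\sqrt{1-\xi^{2\beta}}}\,\frac{dW}W\le C .
\]
Therefore $W$ reaches $W_*$, with $W'=0$ and $W''<0$, at a time
\[
L(A)=\frac n{2\beta}\log A+O(1).
\]
This time depends continuously on $A$, so it takes every large value $L$.

By uniqueness for \eqref{ode}, $W(2L-t)=W(t)$. Let $W_L=W$ on $[0,2L]$, $W_L=\cosh t$ for $t\le0$, and $W_L=\cosh(t-2L)$ for $t\ge2L$. This function is smooth and symmetric about $L$. It equals $\cosh t$ for $t\le\log A$, and $\log A\ge\frac{2\beta}nL-C_0$. \qed

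\section{$C^0$ and integral estimates}

\subsection{Proof of Lemma \ref{basic}}
By \eqref{S}, $\Delta w\ge0$ on $\{w>0\}$, so $w$ is subharmonic on $\R^n$. Let $u=w^{-(n-2)/2}$, a continuous function with values in $(0,\infty]$. By \eqref{power}, $\Delta u\le0$ where $u$ is finite. Thus $u$ is superharmonic on $\R^n$. The set $\{w=0\}$ is then polar, hence $\cH^{n-1}$-null.

For $y\in\overline B(x,r)$, the mean value inequality on $B(y,2r)$ gives $\int_{B(x,r)}u\le Cr^nu(y)$. This is (1). The maximum principle gives
\[
u(y)\ge\Big(\frac r{|y-x|}\Big)^{n-2}\min_{\overline B(x,r)}u\qquad\text{for }|y-x|\ge r,
\]
and (2) follows.

In (3) let $u_0=\min_{\overline B(y,32r)}u$. As $n\ge5$, we have $u\ge2u_0$ on $B(x,r/2)$. For $z\in\overline B(y,r)$,
\[
B(x,r/2)\subset B(z,10r)\subset B(y,32r).
\]
Hence $u(z)\ge(1+20^{-n})u_0$, which is (3). \qed

\subsection{Proof of Lemma \ref{complete}}
That $w\to0$ at $\Lambda$ is shown in \cite{CHY04}; we recall the argument. The function $v=w^{(n-2)/2}$ satisfies $\Delta_gv=c_nR_gv$, where $c_n=\frac{n-2}{4(n-1)}$ and $R_g\ge0$. For $q\ge1$ and a Lipschitz cutoff $\eta$, the conformally invariant Sobolev inequality gives
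\begin{align*}
\|\eta v^q\|_{L^{2n/(n-2)}(g)}^2&\le C\int\big(|\nabla(\eta v^q)|_g^2+c_nR_g\eta^2v^{2q}\big)dv_g\\
&\le C\int|\nabla\eta|_g^2v^{2q}dv_g .
\end{align*}
Since $v^{2n/(n-2)}dv_g=dx$, Moser iteration yields $w(x)^n\le C|B_g(x,1)|$ for $x$ near $\Lambda$, where $|\cdot|$ is Lebesgue measure. By completeness, $B_g(x,1)$ leaves every compact subset of $\Sp^n\setminus\Lambda$ as $x\to\Lambda$. So its measure tends to zero, and $w\in\cW$.

Let $x\in\Lambda$. Completeness implies $\int_0^1w(x+r\omega)^{-1}dr=\infty$ for every unit vector $\omega$. Integrate over $\omega$, and use H\"older's inequality and Lemma \ref{basic}(1):
\[
\infty=\int_{B(x,1)}\frac{dy}{w(y)|y-x|^{n-1}}\le C\sum_{j\ge0}r_j^{1-n}\int_{B(x,r_j)}w^{-1}\le C\sum_{j\ge0}a_j(x).
\]
\qed

\subsection{Proof of Lemma \ref{above}}
By \eqref{scale} we may assume $x=0$, $r=1$ and $M(0,1)=1$. By Lemma \ref{basic}(1),(2),
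\begin{equation}\label{base}
\int_{B_4}w^s\le C(s)\qquad\text{for }s\ge-\frac{n-2}2 .
\end{equation}

We first derive a version of the identity in \cite{Go05}. In this paragraph derivatives refer to $g$. Let $b=\log w$, so that $|\nabla b|_g^2=\rho$. Since $e^{2b}g$ is flat,
\[
\nabla^2b=\frac12S+\nabla b\otimes\nabla b-\frac\rho2I,\qquad \nabla\rho=S\nabla b+\rho\nabla b .
\]
Put $t_j=g(T_j\nabla b,\nabla b)$, so that $t_0=\rho$. The properties of the Newton tensors give
\begin{align*}
w^{-\delta}\dv_g(w^\delta\rho^iT_j\nabla b)
&=(\delta+i+1)\rho^it_j-i\rho^{i-1}t_{j+1}\\
&\quad+\Big(i+\frac{j+1}2\Big)\rho^i\sigma_{j+1}-\frac{n-j}2\rho^{i+1}\sigma_j .
\end{align*}
For $1\le l\le k$ and $\delta>0$ define
\[
Y=w^\delta\sum_{i=0}^{l-1}c_i\rho^iT_{l-1-i}\nabla b,\qquad c_0=1,\quad c_i=\frac{\delta+i}ic_{i-1}.
\]
The terms containing $t_1,\dots,t_{l-1}$ cancel, and we obtain
\begin{equation}\label{id}
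\dv_gY=w^\delta\sum_{i=0}^ld_i\rho^i\sigma_{l-i},
\end{equation}
where
\[
d_0=\frac l2,\qquad d_i=\frac{c_{i-1}}{2i}\big(\delta(l+i)-i(n-2l)\big)\quad(1\le i\le l).
\]
If $\delta>\frac{n-2l}2$, all the $d_i$ are positive. If $\delta=\frac{n-2l}2$, then $d_l=0$ and the others are positive.

Let $E_l=\sum_{i=0}^l\rho^i\sigma_{l-i}$, so that $E_0=1$ and $\rho E_{l-1}\le E_l$. Since $0\le T_j\le(n-j)\sigma_jI$ for $j<k$,
\[
Y(w)\ge0,\qquad |Y|_g\le Cw^\delta(E_lE_{l-1})^{1/2}.
\]
Take a nonnegative $\chi\in C_c^\infty(B_4)$, and a smooth nondecreasing $\vartheta:[0,\infty)\to[0,1]$ which vanishes near $0$. Multiply \eqref{id} by $\vartheta(w)\chi^2$ and integrate against $dv_g=w^{-n}dx$. The term containing $\vartheta'$ has the favorable sign. Returning to Euclidean gradients, we get
\begin{equation}\label{cac}
\int\vartheta\chi^2w^{\delta-n}\sum_{i=0}^ld_i\rho^i\sigma_{l-i}\le C\int\vartheta\chi|\nabla\chi|\,w^{\delta+1-n}(E_lE_{l-1})^{1/2}.
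\end{equation}

Suppose $\delta>\frac{n-2l}2$. Apply the Cauchy--Schwarz inequality in \eqref{cac}, and then let $\vartheta\uparrow1$:
\[
\int\chi^2w^{\delta-n}E_l\le C(\delta)\int|\nabla\chi|^2w^{\delta+2-n}E_{l-1}.
\]
As $\delta+2>\frac{n-2(l-1)}2$, this can be iterated down to $E_0$. By \eqref{base},
\begin{equation}\label{sub}
\int_{B_2}w^{\delta-n}E_l\le C(\delta)\int_{B_4}w^{\delta+2l-n}\le C(\delta).
\end{equation}

Finally take $l=k$ and $\delta=\beta$ in \eqref{cac}, with $\chi=1$ on $B_1$ and $\chi$ supported in $B_2$. Keep only the term $i=k-1$ on the left. Then
\[
\nu(B_1)\le C\int_{B_2}w^{\beta+\frac12-n}E_k+C\int_{B_2}w^{\beta+\frac32-n}E_{k-1}.
\]
Both integrals are covered by \eqref{sub}, because $\frac{n-2(k-1)}2=\beta+1$. \qed

\subsection{Proof of Lemma \ref{below}}
Put $\phi=\rho/w$ and $e=\sigma_1\phi^{k-1}w^{-3/2}$. Then $w^{(n-1)/2}d\nu=e\,dx$. If the lemma fails, \eqref{scale} provides $w_i\in\cW$ with $M_i(0,1)=1$, for which the radius $1$ is critical at $0$ and
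\[
\int_{B_8}e_i\to0 .
\]
We show that $w_i$ converges to the conformal factor of a flat metric.

By \eqref{S},
\begin{equation}\label{phi}
\nabla^2w=\frac S{2w}+\frac\phi2I,\qquad \nabla\phi=\frac{S\nabla w}{w^2}.
\end{equation}
Lemma \ref{basic} gives $w_i\le81$ on $B_9$. The nonnegative measure $\Delta w_i$ dominates $\frac n2\phi_i\,dx$, so $\int_{B_8}\phi_i\le C$. Hence $w_i$ is bounded in $W^{1,2}(B_8)$. After passing to a subsequence, it converges to some $w_\infty$, weakly in $W^{1,2}(B_8)$ and strongly in $L^1(B_8)$.

The closed set $\{w_i=0\}$ is $\cH^{n-1}$-null. So the Poincar\'e inequality on $B_8$ applies to functions which are $C^1$ off this set and have integrable gradient. By \eqref{norm} and \eqref{phi},
\[
|\nabla\phi_i^{k-\frac12}|\le Ce_i .
\]
Together with $\int_{B_8}\phi_i\le C$, this shows that a subsequence of $\phi_i$ converges in measure to a constant $4\kappa\ge0$. If $\kappa=0$, then $\nabla w_i\to0$ in measure and $w_\infty$ is constant.

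Let $\kappa>0$. Choose $\zeta\in C_c^\infty(0,\infty)$ equal to $1$ near $4\kappa$, and put
\[
Z_i(y)=\zeta(\phi_i)\Big(\nabla w_i-\frac12\phi_i\,y\Big).
\]
By \eqref{norm} and \eqref{phi}, $|Z_i|\le C(\zeta)$ and $|\nabla Z_i|\le C(\zeta)e_i$ on $B_8$. So a subsequence of $Z_i$ converges in $L^1$ to a constant vector, which we write as $-2\kappa y_0$. Then $\nabla w_i\to2\kappa(y-y_0)$ in measure. Since $\phi_iw_i=|\nabla w_i|^2$, we get
\[
w_\infty=\kappa|y-y_0|^2 .
\]

In both cases $w_\infty$ is continuous. If $x_i\to x$ and $\overline B(x,r)\subset B_8$, then
\[
M_i(x_i,r)\to M_\infty(x,r):=\max_{\overline B(x,r)}w_\infty .
\]
Indeed, the lower bound follows from $L^1$ convergence, and the upper bound from the sub-mean value inequality on small balls.

As the radius $1$ is active at $0$, the limit is not constant. Thus $M_\infty(x,r)=\kappa(r+|x-y_0|)^2$, and the inequality $M_\infty(x,\frac12)\le\frac9{16}M_\infty(x,1)$ is equivalent to $|x-y_0|\le1$. In particular $|y_0|\le1$. It follows that
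\[
\frac{M_\infty(0,1)}{M_\infty(0,2)}\le\frac49<\frac7{15},
\]
so (a) fails for large $i$. If (b) held for infinitely many $i$, we would obtain a point $x'$ with $|x'|\ge3$ and $|x'-y_0|\le1$. This is impossible, and we have a contradiction. \qed

\subsection{Proof of Lemma \ref{pack}}
Let $Q_0$ have generation $i$, and fix $x_0\in Q_0$. For each critical cube $Q\subset Q_0$ of generation $j$, choose $x_Q\in Q$ at which $r_Q:=r_j$ is critical. By Lemma \ref{basic}(2), $F(Q)\le4^\beta F(x_Q,r_Q)$. Lemma \ref{below} therefore gives
\[
\sum_QF(Q)\le C\int_{B(x_0,9r_i)}G\,d\nu,
\]
where
\[
G(y)=\sum_{Q:\ |y-x_Q|<8r_Q}\Big(\frac{w(y)}{M(x_Q,r_Q)}\Big)^{\frac{n-1}2}.
\]

Fix $y$ with $w(y)>0$. Each generation contributes a bounded number of cubes to $G(y)$. If a cube $Q$ of generation $j$ contributes, then Lemma \ref{basic}(2),(3) gives
\[
M(y,r_j)\le81M(x_Q,r_Q),\qquad M(y,r_j)\le(1-c)M(y,r_{j-5}).
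\]
Sort the contributing generations by their residue modulo $5$. In each class the numbers $M(y,r_j)$ decrease at least geometrically, and all of them are at least $w(y)$. Hence $G\le C$. By Lemma \ref{above},
\[
\sum_QF(Q)\le CF(x_0,9r_i)\le CF(Q_0).
\]
\qed

\subsection{Proof of Lemma \ref{graph}}
Put $q=p+1$ and $m=n-q$. Then $2\le q<m$. By Lemma \ref{model} we can fix $\theta\in(\frac34,1)$ with $\diag(-\theta I_q,I_m)\notin\overline\Gamma_k$. For an orthogonal projection $\Pi$ of rank $q$ let
\[
\mathsf a=\Pi+\frac{q\theta}m(I-\Pi).
\]
We claim that $\tr(\mathsf aS)\ge0$ for $S\in\overline\Gamma_k$. Averaging $S$ over $O(q)\times O(m)$ gives a matrix $\diag(\lambda I_q,\mu I_m)\in\overline\Gamma_k$, and $\tr(\mathsf aS)=q(\lambda+\theta\mu)$. Suppose $\lambda<-\theta\mu$. From $q\lambda+m\mu\ge0$ we get $\mu>0$. Increasing $\lambda$ to $-\theta\mu$ then contradicts the choice of $\theta$.

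Set $c=\frac{q(1+\theta)}2-1$ and $U=w^{-c}$. We have $\mathsf a\le I$ and $\tr\mathsf a=2(c+1)$. So \eqref{power} gives, for every choice of $\Pi$,
\begin{equation}\label{super}
\mathsf a^{ij}\partial_i\partial_jU\le0\qquad\text{on }\{w>0\}.
\end{equation}
Also $U\in L^1_{loc}$, since $0<c\le\frac{n-2}2$. Fix $s$ with $q\theta<s<c+1$, and note that $s>\frac32$.

We construct a test function, first for the plane $\R^p$. Write points as $(y,z)\in\R^p\times\R^{m+1}$ and let $r=|z|$. Let $\mathsf a_0$ correspond to the projection onto the span of $\R^p$ and $z$. On functions of $r$, the operator $\mathsf a_0^{ij}\partial_i\partial_j$ is $\partial_r^2+q\theta r^{-1}\partial_r$. For $\eta>0$ put
\[
E=(\eta/r)^{1/2},\qquad \xi=r^se^{-2E},\qquad \psi_0=r^{-m}\xi .
\]
Then
\begin{align*}
\partial_i\partial_j(\mathsf a_0^{ij}\psi_0)&=r^{-m}\big(\xi''-q\theta(\xi/r)'\big)\\
&=\Big((s+E-1)(s+E-q\theta)-\frac E2\Big)r^{-2}\psi_0\\
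&\ge\big((s-1)(s-q\theta)+E^2\big)r^{-2}\psi_0 .
\end{align*}
Moreover $|\nabla^l(\mathsf a_0\psi_0)|\le C(1+E)^lr^{-l}\psi_0$ for $l\le2$.

Now let $\Sigma$ be the graph of $\varphi$, and let $\varphi_r$ be the mollification of $\varphi$ at scale $r$. The map $\Phi(y,z)=(y,z+\varphi_{|z|}(y))$ satisfies
\[
|D\Phi-I|+r|D^2\Phi|\le C\epsilon .
\]
For small $\epsilon$ it is a bi-Lipschitz map of $\R^n$ which takes $\R^p$ onto $\Sigma$ and is a diffeomorphism elsewhere. Let $\mathsf a=\mathsf a_0\circ\Phi^{-1}$ and $\psi=\psi_0\circ\Phi^{-1}$, and compose $r$ and $E$ with $\Phi^{-1}$ as well. By the chain rule, for small $\epsilon$,
\[
\partial_i\partial_j(\mathsf a^{ij}\psi)\ge c_1(1+E)^2r^{-2}\psi,\qquad|\nabla(\mathsf a\psi)|\le C(1+E)r^{-1}\psi ,
\]
where $\epsilon$, $c_1>0$ and $C$ do not depend on $\eta$. The matrix $\mathsf a\psi$ extends by zero to a $C^2$ function across $\Sigma$.

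Let $0\le\chi\le1$ be smooth with compact support, and let $C$ now depend on $\chi$. Then
\[
\partial_i\partial_j(\mathsf a^{ij}\psi\chi^{n+2})\ge\psi\chi^n\Big(\frac{c_1}2\chi^2r^{-2}-C\Big)\ge\frac{c_1}4\psi\chi^{n+2}r^{-2}-C\psi r^n ,
\]
and $\psi r^n\le C$ on the support of $\chi$. Let $\Theta$ be smooth, concave, nondecreasing and eventually constant, with $0\le\Theta(U)\le U$. The function $\Theta(U)$ is smooth on $\R^n$ and satisfies \eqref{super}. We multiply that inequality by $\psi\chi^{n+2}$ and integrate by parts. Letting $\Theta(U)\to U$ and $\eta\to0$, we find
\[
\int U\,r^{s-m-2}\chi^{n+2}\le C\int_{\operatorname{supp}\chi}U<\infty .
\]

For $x=\Phi(y,0)$ we have $U(\Phi(y,z))\ge M(x,2|z|)^{-c}$. By Fubini's theorem,
\[
\int_0^1M(x,2r)^{-c}r^{s-2}\,dr<\infty\qquad\text{for $\cH^p$-almost every }x\in\Sigma .
\]
At such a point the sequence $M(x,r_j)^{-c}r_j^{s-1}$ is bounded. Thus $a_j(x)\le C(x)r_j^{1-(s-1)/c}$, and this is summable because $s-1<c$. \qed

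\section{Proof of Theorem \ref{main}}

Distances on $\Sp^n$ are chordal in this section. Let $H$ be the closed northern hemisphere and put $\varepsilon_L=e^{-2\beta L/n}$. The caps $D^*(p,L)$ have radius at most $C\varepsilon_L$. After increasing $L_0$, we can therefore find for each $L\ge L_0$ a finite set $\mathcal P_L$ of
\begin{equation}\label{count}
N_L\ge c_*\varepsilon_L^{-n}=c_*e^{2\beta L}
\end{equation}
points such that the caps $D^*(p,L)$, $p\in\mathcal P_L$, lie in $H$ and are at mutual distance at least $\varepsilon_L$. Here $c_*=c_*(n,k)>0$. We may also assume $N_L\ge3$ and $\frac{2\beta}nL_0-C_0\ge1$.

The conformal factor of $\iota=\iota_{p,L}$ is
\begin{equation}\label{der}
|\iota'|=\frac{\cosh t}{\cosh(2L-t)}=e^{-2L}\frac{1+e^{2t}}{1+e^{2t-4L}} .
\end{equation}
As for any M\"obius map, $|\iota x-\iota y|^2=|\iota'(x)||\iota'(y)||x-y|^2$. So $\iota$ multiplies all distances by at least $e^{-2L}$, and it multiplies distances within $\{t_p\le0\}$ by at most $2e^{-2L}$.

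\medskip
\textbf{Case(A)} Fix a large $L_1$ and write $\mathcal P_{L_1}=\{p_1,\dots,p_N\}$. For $L\ge L_1$ let $D_i=D(p_i,L)$ and $\iota_i=\iota_{p_i,L}$. Let $G$ be the group generated by these inversions. Its limit set is the Cantor set
\[
\Lambda_L=\bigcap_{m\ge1}\ \bigcup\ \iota_{i_1}\cdots\iota_{i_{m-1}}(\overline D_{i_m}),
\]
where the union runs over reduced words, that is, $i_j\ne i_{j+1}$. The set $X=\Sp^n\setminus\bigcup D_i$ is a fundamental domain for $G$ on $\Sp^n\setminus\Lambda_L$.

Give $X$ the metric which equals $g_{p_i,L}$ on $D^*(p_i,L)\setminus D_i$ and $g_0$ elsewhere. Since $g_{p_i,L}$ is $\iota_i$-invariant, this extends to a smooth $G$-invariant $k$-admissible metric on $\Sp^n\setminus\Lambda_L$. The words of even length form a Schottky group, which acts freely there. The quotient is the double of $X$, a closed locally conformally flat manifold.

By \cite{GW03,LL03}, a $k$-admissible metric on a closed locally conformally flat manifold is conformal to a smooth $k$-admissible metric with $K_g=1$. The lift of that metric is complete. Thus \eqref{pro} is solvable for $\Lambda_L$ whenever $L\ge L_1$.

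It remains to compute the dimension. There are $N(N-1)^{m-1}$ caps of generation $m$. Removing the common prefix of two words and using \eqref{der}, we see that these caps are at mutual distance at least $\varepsilon_{L_1}e^{-2L(m-1)}$. Give them equal mass. The mass distribution principle yields
\[
\dim_{\cH}\Lambda_L\ge\frac{\log(N-1)}{2L}.
\]
By \eqref{count}, $\dim_{\cH}\Lambda_{L_1}\ge\beta-C/L_1>d$ if $L_1$ is large.

Keep $L_1$ fixed and let $L\to\infty$. For $j\ne i$ we have $|\iota_i'|\le C(L_1)e^{-2L}$ on $\overline D_j$. Covering $\Lambda_L$ by the caps of generation $m$ shows that $\dim_{\cH}\Lambda_L\to0$.

The dimension is continuous in $L$. Indeed, let $\pi_L$ be the coding of $\Lambda_L$ by infinite reduced words. The function $\varphi_L=\log|\iota_{i_1}'|\circ\pi_L$ is positive and depends continuously on $L$ in the uniform norm. By Bowen's formula \cite{Bo79,Ru82}, $\dim_{\cH}\Lambda_L$ is the unique $s$ for which $-s\varphi_L$ has zero topological pressure, and the pressure is Lipschitz in the uniform norm. Hence $\dim_{\cH}\Lambda_L=d$ for some $L>L_1$.

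\medskip
\textbf{Case(B)} We now let the necks vary with the generation. Choose $L_1,L_2,\ldots\ge L_0$ successively, so large that with $\ell_0=1$ and $\ell_m=e^{-2(L_1+\dots+L_m)}$,
\begin{equation}\label{gauge}
h(r)\ge m\,c_*^{-m}r^\beta\qquad\text{for }0<r\le2^{m+1}\ell_m .
\end{equation}
Let $o$ be the south pole. For $p\in\mathcal P_{L_m}$ choose a rotation $R_p$ with $R_po=p$, and set $\Psi_{m,p}=\iota_{p,L_m}\circ R_p$. This map takes $\Sp^n\setminus D(o,L_m)$ onto $\overline D(p,L_m)\subset H$. On $H$ it multiplies distances by a factor in $[e^{-2L_m},2e^{-2L_m}]$. We call the sets
\[
\Psi_{1,p_1}\circ\cdots\circ\Psi_{m,p_m}(H),\qquad p_j\in\mathcal P_{L_j},
\]
the pieces of generation $m$. They are disjoint and have diameter at most $2^{m+1}\ell_m$. Let $\Lambda$ be the Cantor set of points which lie in a piece of every generation.

Put
\[
X_m=\Sp^n\setminus\Big(D(o,L_m)\cup\bigcup_{p\in\mathcal P_{L_{m+1}}}D(p,L_{m+1})\Big),
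\]
omitting $D(o,L_m)$ when $m=0$. Give $X_m$ the metric of Lemma \ref{neck} around each hole, and $g_0$ elsewhere. The chambers $\Psi_{1,p_1}\circ\cdots\circ\Psi_{m,p_m}(X_m)$, $m\ge0$, tile $\Sp^n\setminus\Lambda$. By the symmetry of the necks, the transported metrics fit together to a smooth $k$-admissible metric $g$ with $\frac12\le K_g\le1$.

A path from $X_0$ to a chamber of generation $m$ crosses $m-1$ disjoint copies of the round band $\{0\le t_o\le1\}$. So every $g$-bounded set lies in finitely many chambers, and $g$ is complete.

Let $\mu$ be the probability measure on $\Lambda$ which gives equal mass to the pieces of each generation. It has no atoms. By \eqref{count}, a piece of generation $m$ has mass at most $c_*^{-m}\ell_m^\beta$.

Let $E\subset\Lambda$ have diameter $r>0$, and let $m$ be the last generation in which $E$ lies in a single piece. The subpieces of that piece are at mutual distance at least $\ell_m\varepsilon_{L_{m+1}}$. Hence $r\ge\ell_m\varepsilon_{L_{m+1}}$, and $E$ meets at most $C\big(r/(\ell_m\varepsilon_{L_{m+1}})\big)^n$ of them. By \eqref{count} and \eqref{gauge}, for $m\ge1$,
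\[
\mu(E)\le Cc_*^{-m}\ell_m^\beta\min\Big\{1,\Big(\frac r{\ell_m}\Big)^n\Big\}\le Cc_*^{-m}r^\beta\le\frac Cm\,h(r).
\]
The lower bound for $r$ shows that $m\to\infty$ as $r\to0$. Therefore $\cH^h(\Lambda)=\infty$. \qed

\section{Proof of Theorem \ref{upper}}

Let $w\in\cW$ be given by Lemma \ref{complete}, so that $\Lambda=\{w=0\}$ is a compact subset of $\R^n$.

\medskip
\textbf{Case(A)} We say that an index $j$ is active or critical at $x$ if the radius $r_j$ is. The definitions give two rules:

(R1) if $j$ is not active, then $a_{j+1}\le\frac89a_j$;

(R2) if $j$ is active but not critical, then $j-1$ is active and $a_{j-1}\le\frac{14}{15}a_j$.

Fix $x\in\Lambda$. Cut the indices $j\ge0$ into consecutive blocks, starting a new block at each critical index $j\ge1$. By (R2), the active indices of a block form an initial segment of it. If this segment is finite, (R1) and (R2) give
\begin{equation}\label{block}
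\sum_{\text{block}}a_j(x)\le24\max_{\text{block}}a_j(x)<\infty .
\end{equation}

Let $\Lambda_J$ be the set of $x\in\Lambda$ at which every $j\ge J$ is active and not critical. By (b), two distinct points of $\Lambda_J$ are more than $6r_J$ apart. So $\Lambda'=\bigcup_J\Lambda_J$ is countable. For $x\in\Lambda\setminus\Lambda'$, \eqref{block} holds for every block. By \eqref{div}, $x$ then has infinitely many critical indices, and for infinitely many $t$ the block starting at the $t$-th of them satisfies $\max a_j(x)\ge t^{-2}$.

Define the depth of a critical cube $Q$ as the number of critical cubes which contain it, including $Q$. If $Q$ has generation $i$ and depth $t$, let $\Lambda(Q)$ be the set of $x\in Q\cap\Lambda$ such that $i$ is critical at $x$ and $a_j(x)\ge t^{-2}$ for some $j$ in the block starting at $i$. The cube containing $x$ at its $t$-th critical index has depth at least $t$. Hence, for every $T$,
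\begin{equation}\label{cover}
\Lambda\setminus\Lambda'\subset\bigcup_{\operatorname{depth}Q\ge T}\Lambda(Q).
\end{equation}

We claim that
\begin{equation}\label{diam}
\diam\Lambda(Q)\le6t^2F(Q)^{1/\beta}.
\end{equation}
For $x\in\Lambda(Q)$ let $j(x)$ be the first $j\ge i$ with $a_j(x)\ge t^{-2}$. By Lemma \ref{basic}(2),
\[
r_{j(x)}=\frac{F(x,r_{j(x)})^{1/\beta}}{a_{j(x)}(x)}\le t^2F(Q)^{1/\beta}.
\]
If $j(x)>i$, then $j(x)-1$ is active by (R1). Thus every $j$ with $i<j<j(x)$ is active and not critical at $x$. Given distinct $x,x'\in\Lambda(Q)$, choose $j$ with $3r_j\le|x-x'|\le6r_j$. Then $j>i$, since $|x-x'|\le r_i$. If $j<\min\{j(x),j(x')\}$, then (b) makes $j$ critical at $x$, a contradiction. So $r_j\le\max\{r_{j(x)},r_{j(x')}\}$, which proves \eqref{diam}.

We conclude as in the John--Nirenberg lemma. Let $\mathcal F_t$ be the sum of $F(Q)$ over the critical cubes of depth at least $t$. As $\Lambda$ is bounded, Lemma \ref{pack} gives $\mathcal F_1<\infty$. Every critical cube of depth at least $t$ lies in one of depth exactly $t$. So Lemma \ref{pack} also gives
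\[
\mathcal F_t\le C(\mathcal F_t-\mathcal F_{t+1}),
\]
and $\mathcal F_t$ decays geometrically. By \eqref{diam},
\[
\sum_{\operatorname{depth}Q\ge T}\big(\diam\Lambda(Q)\big)^\beta\le C\sum_{t\ge T}t^{2\beta}\mathcal F_t\longrightarrow0\qquad\text{as }T\to\infty .
\]
In view of \eqref{cover}, $\cH^\beta(\Lambda)=0$.

\medskip
\textbf{Case(B)} If $p\ge\beta$, then $\cH^p(\Lambda)=0$ by Case(A). Let $P_k<p<\beta$. Up to an $\cH^p$-null set, $\Sigma$ is covered by countably many $C^1$ submanifolds, and hence by countably many rotated $\epsilon$-Lipschitz graphs. By Lemma \ref{graph}, $\sum_ja_j(x)<\infty$ at $\cH^p$-almost every point of each graph. By \eqref{div}, no such point lies in $\Lambda$. \qed

\end{document}
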